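# Straightening the potential: a short proof of the Almog–Grebenkov–Helffer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almog, Grebenkov and Helffer determined the left margin of the spectrum of $-h^2\Delta+iV$ as $h\to0$, for $V$ without critical points and for Dirichlet, Neumann, Robin and transmission conditions. We give a short self-contained proof of their theorem and of the accompanying resolvent bounds. It uses finitely many charts, independent of $h$, in which the potential separates exactly. The second term of the expansion of the margin is a by-product.

## 1. Introduction

### 1.1 The theorem

Let $\Omega\subset\mathbb R^n$ be a bounded open set with smooth boundary. Let $V\in C^3(\overline\Omega;\mathbb R)$ satisfy $\nabla V\ne0$ on $\overline\Omega$, and let $\kappa\ge0$. We consider
$$A_h=-h^2\Delta+iV$$
in five realizations.

* **D, N, R.** Here $\Gamma=\partial\Omega$. We impose on $\Gamma$, respectively, $u=0$, $\partial_\nu u=0$, or $h^2\partial_\nu u=-h^{4/3}\kappa u$, where $\nu$ is the outer normal.
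* **TD, TN.** Here $\Omega_-\Subset\Omega$ is smooth, $\Omega_+=\Omega\setminus\overline{\Omega_-}$, and $\Gamma=\partial\Omega\cup\partial\Omega_-$. We impose the Dirichlet or Neumann condition on $\partial\Omega$. On $\partial\Omega_-$ we impose $h^2\partial_\nu u_-=h^2\partial_\nu u_+=h^{4/3}\kappa(u_+-u_-)$, with $\nu$ pointing out of $\Omega_-$.

The domain consists of the functions in $H^2(\Omega\setminus\Gamma)$ satisfying these conditions. The operator $A_h$ is a bounded perturbation of a self-adjoint Laplacian and has compact resolvent. From now on we regard $\kappa$ as a locally constant function on $\Gamma$, equal to $0$ on the Dirichlet and Neumann parts.

Each type of condition has a complex Airy operator
$$L(J)=-\frac{d^2}{d\tau^2}+iJ\tau,\qquad J\in\mathbb R .$$
Its domain consists of the $\phi\in H^2(I)$ with $J\tau\phi\in L^2(I)$ that satisfy the condition in the table.

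| type | $I$ | condition |
|---|---|---|
| Dirichlet | $(0,\infty)$ | $\phi(0)=0$ |
| Neumann, Robin | $(0,\infty)$ | $\phi'(0)=\kappa\phi(0)$ |
| transmission | $\mathbb R\setminus\{0\}$ | $\phi'(0+)=\phi'(0-)=\kappa(\phi(0+)-\phi(0-))$ |

For $p\in\Gamma$, let $J_p$ be the derivative of $V$ along the unit normal pointing into $\Omega$ (into $\Omega_+$ if $p\in\partial\Omega_-$). Let $L_p=L(J_p)$, with the type of condition imposed at $p$. Let $\Gamma_\perp$ be the set of critical points of $V|_\Gamma$, and put
$$\ell(p)=\inf\operatorname{Re}\sigma(L_p)\quad(p\in\Gamma_\perp),\qquad \Lambda=\inf_{\Gamma_\perp}\ell,\qquad S=\{p\in\Gamma_\perp:\ell(p)=\Lambda\}.$$
On $\Gamma_\perp$ we have $J_p=\pm|\nabla V(p)|$, and $L(-J)$ is the complex conjugate of $L(J)$. Thus $\Lambda$ and $S$ are the objects $\Lambda_m^\#$ and $\mathcal S^\#$ of [2]. The nondegeneracy assumption of [2] is:

**(ND)** At each $p\in S$, the Hessian of $V|_\Gamma$ is nondegenerate.

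Denote the eigenvalues of this Hessian by $2\alpha_1(p),\dots,2\alpha_{n-1}(p)$. Taking square roots with positive real part, set
$$\Xi_p=\Big\{\sum_{j=1}^{n-1}(2k_j+1)\sqrt{i\alpha_j(p)}\;:\;k_j=0,1,2,\dots\Big\}.$$
Call $(p,\lambda,\mu)$ *admissible* if $p\in S$, $\lambda\in\sigma(L_p)$, $\operatorname{Re}\lambda=\Lambda$ and $\mu\in\Xi_p$. Let
$$\Sigma_h=\{iV(p)+\lambda h^{2/3}+\mu h:\ (p,\lambda,\mu)\text{ admissible}\}.$$

**Theorem.** *The following hold in all five realizations. Each resolvent bound includes the assertion that the resolvent exists.*

**(a)** *For each $\omega<\Lambda$ there is $C$ such that, for small $h$,*
$$\|(A_h-\zeta)^{-1}\|\le Ch^{-2/3}\quad\text{if }\operatorname{Re}\zeta\le\omega h^{2/3}.$$

**(b)** *Assume* (ND). *For all $K,\delta>0$ there is $C$ such that, for small $h$,*
$$\|(A_h-\zeta)^{-1}\|\le Ch^{-1}\quad\text{if }\operatorname{Re}\zeta\le\Lambda h^{2/3}+Kh\text{ and }\operatorname{dist}(\zeta,\Sigma_h)\ge\delta h.$$

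**(c)** *Assume* (ND). *For each admissible $(p,\lambda,\mu)$, the operator $A_h$ has an eigenvalue $iV(p)+\lambda h^{2/3}+\mu h+o(h)$.*

*Consequently, under* (ND),
$$\inf\operatorname{Re}\sigma(A_h)=\Lambda h^{2/3}+h\min_{p\in S}\sum_{j=1}^{n-1}\sqrt{|\alpha_j(p)|/2}+o(h).\tag{1}$$

The leading term of (1) is the main theorem of [2] (Theorem 1.6 and Remark 1.7 in the arXiv numbering). Part (a) contains Theorems 1.3–1.5 there.

### 1.2 Previous work

For the Dirichlet problem, the lower bound on the margin goes back to Almog [1], and the resolvent bound (a) is due to Henry [10]. Almog and Henry [5] proved the matching upper bound under a sign condition on the Hessian.

Almog, Grebenkov and Helffer [2] removed the sign condition and treated all five realizations. They obtain the upper bound by constructing an eigenvalue as in (c), with all $k_j=0$. Their proof relies on the one-dimensional theory of Grebenkov, Helffer and Henry [9] and on the quasimodes of Grebenkov and Helffer [8].

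I know of no other proof in this generality. The extensions [3, 4] follow the same localization scheme. Hérau, Krejčiřík and Raymond [11] use complex scaling to treat a linear potential in a planar Dirichlet domain. Arnaiz, Bony and Michel [6] treat the complementary problem of eigenvalues produced by critical points of $V$.

### 1.3 What is new

The contribution of this paper is the proof. In [2], $V$ is replaced by Taylor polynomials on balls that shrink with $h$. This requires partitions of unity at two scales and several classes of boundary balls. It also requires estimates for oblique half-space models as $\nabla V$ becomes normal to the boundary, and a description of the domains of the models.

We instead choose coordinates in which
$$V=W(x')+Jx_n$$
holds *exactly*. The whole error then lies in the metric, where it is $O(|x|)$. It can be absorbed on a ball of fixed radius $r$, provided that $\min(|x|,r)$ times the model resolvent is small. After normalization this product is $O(r^{1/3}+h^{1/3})$, even when the resolvent itself is large.

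One comparison inequality then gives (a), (b) and (c) for all the boundary conditions. None of the constructions listed above is needed, and neither is a separate quasimode construction.

Several ingredients are borrowed, and all of them are reproved below.

* Tensor products of semigroups come from [10, 2].
* Lemma 1 is essentially known from [9, 2].
* The weighted inequality in Lemma 2 is a special case of an estimate in [2, §5], which adapts a method of Helffer and Mohamed.

The use of $V$ as a coordinate has a precedent in [4], where a harmonic potential and its conjugate serve as coordinates near a planar corner.

### 1.4 Standard tools and conventions

We use Riesz projections, the classical asymptotics of Airy functions, and three textbook facts about semigroups on Hilbert space [7].

1. A closed, densely defined, accretive operator $B$ such that $B+1$ has dense range defines a contraction semigroup $e^{-tB}$ (Lumer–Phillips).
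2. A subspace of the generator's domain that is dense in the Hilbert space and invariant under the semigroup is a core.
3. If $-B$ generates a strongly continuous semigroup and $(B-z)^{-1}$ is uniformly bounded on $\operatorname{Re}z\le\omega$, then $\|e^{-tB}\|\le Ce^{-(\omega+\gamma)t}$ for some $\gamma>0$ (Gearhart–Prüss).

Norms are $L^2$ norms or operator norms. Pairings $\int uv$ are *bilinear*. When $n=1$, we read $L^2(\mathbb R^{n-1})$ as $\mathbb C$, and $\Xi_p=\{0\}$.

## 2. The Airy operator and the oscillator

We also allow $L(J)$ to act on $I=\mathbb R$, with no condition at $0$. In all cases, integration by parts gives
$$\|\phi'\|^2\le\operatorname{Re}\int (L\phi)\bar\phi,\qquad \|\phi''\|^2+\|J\tau\phi\|^2\le\|L\phi\|^2+2|J|\,\|\phi'\|\,\|\phi\|.\tag{2}$$
So $L$ is closed and accretive. If $J\neq0$, its domain embeds compactly in $L^2$. For real continuous $W$ on $\mathbb R^d$, we write $-\Delta+iW$ for the closure of this accretive operator from $C_c^\infty$.

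Fix a smooth cutoff $0\le\theta\le1$, supported in the unit ball and equal to $1$ near $0$. Put $\theta_a=\theta(\cdot/a)$.

Each of the operators $B$ just described defines a contraction semigroup. Indeed, suppose $w\in L^2$ annihilates the range of $B+1$. Then $w$ is locally $H^2$, satisfies the condition at $0$ if there is one, and solves the differential equation $(B+1)w=0$. Testing with $\theta_a^2\bar w$ gives $\|\theta_aw\|\le\|w\nabla\theta_a\|$. Letting $a\to\infty$ shows that $w=0$.

On the whole space,
$$\|e^{-t(-\Delta+iJy_1)}\|\le e^{-J^2t^3/12}.\tag{3}$$
This holds because, after Fourier transformation, the semigroup is a translation followed by multiplication by $\exp(-\int_0^t|\xi+sJe_1|^2ds)$.

**Lemma 1.** *Let $L=L(J)$ be one of the operators in the table, with $J\ne0$, and let $\omega\in\mathbb R$.*

(i) *$L$ has finitely many eigenvalues with $\operatorname{Re}\lambda\le\omega$. If $\Pi$ is the sum of their Riesz projections $\Pi_\lambda$, then $\|e^{-tL}(1-\Pi)\|\le Ce^{-(\omega+\gamma)t}$ for some $\gamma>0$.*

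(ii) *There are no Jordan blocks: $L\Pi_\lambda=\lambda\Pi_\lambda$.*

(iii) *The function $J\mapsto\inf\operatorname{Re}\sigma(L(J))$ is lower semicontinuous on $\mathbb R\setminus\{0\}$.*

*Proof.* (i) Let $\operatorname{Re}z\le\omega$ and $f=(L-z)\phi$, and suppose that $a=|\operatorname{Im}z|/(2|J|)\ge1$. By (2), $\|\phi'\|\le C(\|f\|+\|\phi\|)$. Hence
$$\|(L-z)\theta_a\phi\|+\|(L-z)(1-\theta_a)\phi\|\le C(\|f\|+\|\phi\|/a).$$
The first term is at least $|J|a\|\theta_a\phi\|$, as one sees from the imaginary part of the quadratic form. The function $(1-\theta_a)\phi$, extended by zero, lies in the domain of the whole-line operator. So by (3) the second term is at least $c\|(1-\theta_a)\phi\|$. Therefore
$$\|\phi\|\le C\|(L-z)\phi\|\qquad\text{for }\operatorname{Re}z\le\omega,\ |\operatorname{Im}z|\ge C,\tag{4}$$
with $C$ locally uniform in $J\ne0$.

Accretivity gives the same bound for $\operatorname{Re}z\le-1$. The rest of the half-plane $\operatorname{Re}z\le\omega$ is bounded, so it contains finitely many eigenvalues. On $\ker\Pi$ the resolvent is therefore bounded throughout this half-plane, and the Gearhart–Prüss theorem applies.

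(ii) Let $L\phi=\lambda\phi$ with $\phi\ne0$. By (2), $\operatorname{Re}\lambda>0$. On each half-line, $\phi$ is a multiple of the decaying Airy solution, so $\phi$ and $\phi'$ decay faster than exponentially.

If $\phi=(L-\lambda)\phi_1$, then $\int\phi^2=\int\phi_1(L-\lambda)\phi=0$. It thus suffices to prove that $\int\phi^2\neq0$. We use the identity
$$\big(\phi'^2-(iJ\tau-\lambda)\phi^2\big)'=-iJ\phi^2.$$
On the half-line it gives $iJ\int\phi^2=\phi'(0)^2+\lambda\phi(0)^2$. This equals $\phi'(0)^2\neq0$ in the Dirichlet case, and $(\kappa^2+\lambda)\phi(0)^2\ne0$ in the Neumann and Robin cases.

In the transmission case it gives $iJ\int\phi^2=\lambda(\phi(0+)^2-\phi(0-)^2)$. Suppose this vanishes. Then $\phi(0-)=\pm\phi(0+)$, so $\phi'(0+)=\phi'(0-)$ is a real multiple of $\phi(0+)$. Hence $\phi(0+)\neq0$, neither half of $\phi$ vanishes identically, and $\phi'\bar\phi$ is real at $0\pm$. Multiply the equation by $\bar\phi$, integrate over each half-line, and take imaginary parts:
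$$\operatorname{Im}\lambda\int_{\mathbb R_\pm}|\phi|^2=J\int_{\mathbb R_\pm}\tau|\phi|^2 .$$
Thus $\operatorname{Im}\lambda/J$ is both positive and negative, a contradiction.

(iii) Let $J_k\to J\ne0$ and $L(J_k)\phi_k=\lambda_k\phi_k$, with $\|\phi_k\|=1$ and $\operatorname{Re}\lambda_k\le\omega$. By (4), the $\lambda_k$ are bounded. By (2), the $\phi_k$ are bounded in the common domain. A subsequence converges weakly there and strongly in $L^2$. Its limit is an eigenfunction of $L(J)$ whose eigenvalue has real part at most $\omega$. ∎

The half-line operators with $J\neq0$ do have eigenvalues. These are the zeros of a function $c_1\mathrm{Ai}(c\lambda)+c_2\mathrm{Ai}'(c\lambda)$, which is entire of non-integer order $3/2$ and so has zeros by Hadamard's theorem. Since $V|_{\partial\Omega}$ has a critical point, $\Lambda<\infty$.

By (iii), $S$ is nonempty and compact. Under (ND) its points are isolated, so $S$ is finite.

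**Lemma 2.** *Let $q(s)=\sum_j\alpha_js_j^2$ with real $\alpha_j\ne0$, and let $H=-\Delta+iq$. The spectrum of $H$ is $\Xi=\{\sum_j(2k_j+1)\sqrt{i\alpha_j}\}$, and each of its points has an eigenfunction in the Schwartz class. For all $K,\delta>0$,*
$$\|\langle s\rangle^{2/3}(H-\zeta)^{-1}\|\le C_{K,\delta}\quad\text{if }\operatorname{Re}\zeta\le K,\ \operatorname{dist}(\zeta,\Xi)\ge\delta,\tag{5}$$
*where $\langle s\rangle=(1+|s|^2)^{1/2}$.*

*Proof.* Let $u\in C_c^\infty$ and $\eta\in\mathbb R$. Put $U=q-\eta$, $f=(H-i\eta)u$ and $w=\langle s\rangle^{1/3}$. Set
$$a=\|w^2u\|,\quad b=\|w\nabla u\|+\|u\|,\quad d=\|Uu\|+\|u\|,\quad F=\|f\|+\|u\|.$$
We integrate by parts three times. All constants are independent of $\eta$.

* We have $\operatorname{Re}\int fw^2\bar u=\|w\nabla u\|^2-\frac12\int\Delta(w^2)|u|^2$, and $\Delta(w^2)$ is bounded. Hence $b^2\le CFa$.
* We have $\operatorname{Im}\int fU\bar u=\|Uu\|^2+\operatorname{Im}\int\bar u\,\nabla q\cdot\nabla u$, and $|\nabla q|\le Cw^3$. Hence $d^2\le C(F^2+ab)$.
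* The field $Y=w^{-2}\nabla q$ satisfies $|Y|\le Cw$, $|\operatorname{div}Y|\le C$ and $Y\cdot\nabla U\ge c(w^4-1)$. Hence the identity $\int(Y\cdot\nabla U)|u|^2=-\int U\operatorname{div}(|u|^2Y)$ gives $a^2\le Cbd$.

If $a\ge F$, the first two inequalities give $d\le Ca$. The third then gives $a\le Cb$, and the first gives $a\le CF$. So $a\le CF$ in every case, and then $b,d\le CF$ as well.

Since $|\eta|^{1/3}\le|q|^{1/3}+|U|^{1/3}\le C(w^2+|U|)$, we obtain
$$\|\langle s\rangle^{2/3}u\|+\|\nabla u\|+|\eta|^{1/3}\|u\|\le C\big(\|(H-i\eta)u\|+\|u\|\big).\tag{6}$$
This extends to $D(H)$ by closure. In particular, $H$ has compact resolvent.

Put $\beta_j=\sqrt{i\alpha_j}$, and let $\mathsf H_k$ be the Hermite polynomials. The Schwartz functions $\prod_j\mathsf H_{k_j}(\sqrt{\beta_j}\,s_j)e^{-\beta_js_j^2/2}$ are eigenfunctions of $H$, with eigenvalues $\sum_j(2k_j+1)\beta_j$. Their span consists of all polynomials times a fixed Gaussian, so it is dense. An eigenfunction with eigenvalue outside $\Xi$ would annihilate this span in the bilinear pairing. Thus $\sigma(H)=\Xi$.

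Finally, apply (6) with $\eta=\operatorname{Im}\zeta$. Its right side is at most
$$C\big(\|(H-\zeta)u\|+(1+|\operatorname{Re}\zeta|)\|u\|\big).$$
If $\operatorname{Re}\zeta\le-1$, accretivity controls the last term. If $-1\le\operatorname{Re}\zeta\le K$ and $|\eta|$ is large, it is absorbed by the left side of (6). The remaining $\zeta$ in (5) lie in a compact subset of the resolvent set. ∎

## 3. Exact local models

Put
$$\varepsilon=h^{2/3}\le1,\qquad P=\varepsilon^{-1}A_h=-\varepsilon^2\Delta+iV/\varepsilon.$$
For $p\in\Omega\setminus\Gamma$, let $J_p=|\nabla V(p)|$, and let $L_p$ be the whole-line operator $L(J_p)$. Set $\ell(p)=+\infty$ for $p\in\overline\Omega\setminus\Gamma_\perp$.

For each $p\in\overline\Omega$, let $X=\mathbb R^{n-1}\times I$, where $I$ is the set on which $L_p$ acts. Write $x=(x',x_n)$ and $B_r=\{|x|<r\}$.

**Lemma 3.** *For each $p\in\overline\Omega$ there is a $C^{1,1}$ diffeomorphism $\Phi$ from a ball $B_{r_0}$, $r_0\le1$, onto a neighbourhood of $p$, with the following properties:*

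* *$\Phi(0)=p$, and $D\Phi(0)$ is orthogonal;*
* *$\Phi^{-1}(\Omega\setminus\Gamma)=X\cap B_{r_0}$;*
* *$V(\Phi(x))=W(x')+J_px_n$, where $W$ is real and continuous on $\mathbb R^{n-1}$.*

*If $p\in\Gamma\setminus\Gamma_\perp$, we can take $W=V(p)+bx_1$ with $b\ne0$. If $p\in S$ and* (ND) *holds, we can take $W=V(p)+\sum_j\alpha_j(p)x_j^2$.*

*Proof.* Extend $V$ to a $C^3$ function near $\overline\Omega$. Choose smooth coordinates $y$, centred at $p$ and orthonormal at $p$, as follows. If $p\notin\Gamma$, let the $y_n$-axis point along $\nabla V(p)$. If $p\in\Gamma$, let $\Gamma=\{y_n=0\}$, with $y_n$ increasing along the normal used to define $J_p$. We now change coordinates once more.

* If $p\notin\Gamma$, replace $y_n$ by $x_n=(V(y)-V(p))/J_p$.
* If $p\in\Gamma\setminus\Gamma_\perp$, rotate $y'$ so that $dV(p)=b\,dy_1+J_p\,dy_n$. Replace $y_1$ by $x_1=(V(y)-V(p)-J_py_n)/b$.
* If $p\in\Gamma_\perp$, replace $y_n$ by $x_n=(V(y)-V(y',0))/J_p$, which has the sign of $y_n$ near $0$. Take $W=V(\cdot,0)$ near $0$, and extend it continuously.

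Each change is $C^3$ and has differential $\mathrm{Id}$ at $0$.

For $p\in S$ under (ND), we also change $y'$, by an explicit form of the Morse lemma. After a rotation,
$$V(y',0)=V(p)+\sum_j\alpha_jy_j^2+\beta(y')|y'|^2 .$$
Since $V\in C^3$, Taylor's formula gives $|D^k\beta|\le C|y'|^{1-k}$ for $k\le2$ and $y'\ne0$. Put
$$x_j=y_j\sqrt{1+\beta(y')/\alpha_j}\qquad(j<n).$$
Then $V(y',0)=V(p)+\sum_j\alpha_jx_j^2$, and $|D^k(x'-y')|\le C|y'|^{2-k}$ for $k\le2$. So this change is $C^{1,1}$ and has differential $\mathrm{Id}$ at $0$.

In all cases the inverse function theorem gives $\Phi$. ∎

Fix such a chart for each $p$, using the special forms of $W$ where they apply. Let $T=-\varepsilon^2\Delta_{x'}+iW/\varepsilon$, and let $L_p$ act in the variable $\tau=x_n/\varepsilon$. Define the model operator $M=M_p$ on $L^2(X)$ by
$$e^{-tM}=e^{-tT}\otimes e^{-tL_p}.$$
Write
$$R_p(z)=(M_p-z)^{-1},\qquad \rho_r(x)=\min(|x|,r)\quad(0<r\le1).$$

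**Lemma 4.** *The following bounds hold with constants independent of $\varepsilon$, $r$ and $z$.*

(i) *If $p\in\overline\Omega$ and $\omega<\ell(p)$, then for $\operatorname{Re}z\le\omega$,*
$$\|R_p(z)\|\le C,\qquad\|\rho_rR_p(z)\|\le Cr.$$

(ii) *Assume* (ND), *let $p\in S$, and fix $K,\delta>0$. Put*
$$Z_\varepsilon=\{z:\ \operatorname{Re}z\le\Lambda+K\varepsilon^{1/2},\ \operatorname{dist}(z,\varepsilon^{-1}\Sigma_h)\ge\delta\varepsilon^{1/2}\}.$$
*Then for small $\varepsilon$ and $z\in Z_\varepsilon$,*
$$\|R_p(z)\|\le C\varepsilon^{-1/2},\qquad\|\rho_rR_p(z)\|\le C(r^{1/3}+\varepsilon^{1/2}).$$

*Proof.* (i) Both factors of $e^{-tM}$ are contractions. One of them is $O(e^{-(\omega+\gamma)t})$ for some $\gamma>0$, uniformly in $\varepsilon$:

* if $p\notin\Gamma$, apply (3) to $L_p$;
* if $p\in\Gamma\setminus\Gamma_\perp$, apply (3) to $T$ in the variable $x'/\varepsilon$;
* if $p\in\Gamma_\perp$, apply Lemma 1(i), in which $\Pi=0$.

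Now use $R_p(z)=\int_0^\infty e^{tz}e^{-tM}dt$.

(ii) In the variable $s=\varepsilon^{-3/4}x'$ we have $T=iV(p)/\varepsilon+\varepsilon^{1/2}H$. Apply Lemma 1 with $\omega=\Lambda$. The projections $1\otimes\Pi_\lambda$ commute with $e^{-tM}$, and $M$ acts as $T+\lambda$ on the range of $1\otimes\Pi_\lambda$. On the range of $1\otimes(1-\Pi)$ the semigroup is $O(e^{-(\Lambda+\gamma)t})$. Hence, once $K\varepsilon^{1/2}\le\gamma/2$,
$$R_p(z)=\varepsilon^{-1/2}\sum_{\operatorname{Re}\lambda=\Lambda}(H-\zeta_\lambda)^{-1}\otimes\Pi_\lambda+R',\qquad\|R'\|\le C,$$
where $\zeta_\lambda=\varepsilon^{-1/2}(z-iV(p)/\varepsilon-\lambda)$. For $z\in Z_\varepsilon$, each $\zeta_\lambda$ satisfies the conditions in (5). This gives the first bound.

For the second, we have $\|\rho_rR'\|\le Cr$. On the finite sum, use
$$\rho_r(x)\le r^{1/3}|x'|^{2/3}+|x_n|=r^{1/3}\varepsilon^{1/2}|s|^{2/3}+\varepsilon|\tau|.$$
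By (5), the first term contributes $O(r^{1/3})$. By (2), $\tau\Pi_\lambda$ is bounded, so the second contributes $O(\varepsilon^{1/2})$. ∎

## 4. Comparison with the models

### 4.1 Weak formulations

Let $[u]$ denote the trace of $u$ on $\partial\Omega$, and the jump $u_+-u_-$ on $\partial\Omega_-$. Let $u\in D(P)$, and let $w\in H^1(\Omega\setminus\Gamma)$ vanish on the Dirichlet boundary. Green's formula reads
$$\int_\Omega(Pu)w=\int_{\Omega\setminus\Gamma}\Big(\varepsilon^2\nabla u\cdot\nabla w+\frac i\varepsilon Vuw\Big)+\varepsilon\int_\Gamma\kappa[u][w].\tag{7}$$

For a real Lipschitz weight $\psi$, put
$$N_\psi(u)^2=\|\psi u\|^2+\|\varepsilon\psi\nabla u\|^2+\varepsilon\int_\Gamma\kappa\psi^2|[u]|^2 .$$
Take $w=\psi^2\bar u$ in (7). The real part and the Cauchy–Schwarz inequality give, for $\operatorname{Re}z\le\omega$,
$$N_\psi(u)\le C_\omega\big(\|\psi(P-z)u\|+\|\psi u\|+\varepsilon\|u\nabla\psi\|\big).\tag{8}$$

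We use the same notation on $X$, with $\{x_n=0\}$ in place of $\Gamma$. Boundary terms are absent if $p\notin\Gamma$. Let $v\in D(M)$, and let $w\in H^1(X)$ have bounded support, with zero trace in the Dirichlet case. Then
$$\int_X(Mv)w=\int_X\Big(\varepsilon^2\nabla v\cdot\nabla w+\frac i\varepsilon(W+J_px_n)vw\Big)+\varepsilon\int_{x_n=0}\kappa[v][w].\tag{9}$$
Moreover, for $v,\tilde v\in D(M)$,
$$N_1(v)^2=\|v\|^2+\operatorname{Re}\int(Mv)\bar v,\qquad\int(Mv)\tilde v=\int v\,M\tilde v.\tag{10}$$

To justify these identities, note that the algebraic tensor product $D(T)\otimes D(L_p)$ is dense and invariant under $e^{-tM}$. It is therefore a core, and so is $C_c^\infty\otimes D(L_p)$. On the latter, (9) and (10) are integrations by parts. The first identity in (10) shows that convergence in the graph norm implies convergence in $H^1(X)$. So all three identities extend to $D(M)$.

By the symmetry in (10), $\|R_p(z)\rho_r\|=\|\rho_rR_p(z)\|$.

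### 4.2 The comparison inequality

Fix $p$ and $0<r<r_0$. Choose $\chi\in C_c^\infty(B_r)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{r/2}$. Put
$$\psi=|x|\chi=\rho_r\chi.$$
We identify functions near $p$ with their pullbacks by $\Phi$. Within the chart, norms computed in $\Omega$ and in $X$ are equivalent, uniformly in $r$ and $\varepsilon$. In this section, only constants written $C_r$ may depend on $r$ and $\chi$. No constant depends on $\varepsilon$ or $z$.

**Lemma 5.** *For $u\in D(P)$ and $v\in D(M)$, the quantity*
$$E(u,v)=\int_X\chi\,\big((Pu)v-u\,Mv\big)\,dx$$
*satisfies*
$$|E(u,v)|\le C\min\{N_\psi(u)N_1(v),\,N_1(u)N_\psi(v)\}+C_r\,\varepsilon N_1(u)N_1(v).\tag{11}$$

*Proof.* Let $G=(D\Phi^{\mathsf T}D\Phi)^{-1}$ and $m=|\det D\Phi|$, and let $m_\Gamma\,dx'$ be the surface measure on $\Gamma$. These coefficients are Lipschitz. Since $D\Phi(0)$ is orthogonal,
$$G-\mathrm{Id}=O(|x|),\qquad m-1=O(|x|),\qquad m_\Gamma-1=O(|x|).$$
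Apply (7) with $w=\chi v/m$ and (9) with $w=\chi u$, and subtract. *The potential terms cancel exactly*, leaving
$$\begin{aligned}E(u,v)={}&\varepsilon^2\int_X\chi\,(G-\mathrm{Id})\nabla u\cdot\nabla v+\varepsilon\int_{x_n=0}\kappa\chi\Big(\frac{m_\Gamma}m-1\Big)[u][v]\\&+\varepsilon^2\int_X\Big(mv\,G\nabla u\cdot\nabla\frac\chi m-u\nabla\chi\cdot\nabla v\Big).\end{aligned}$$
The coefficients in the first two integrals are $O(\psi)$. In the Cauchy–Schwarz inequality, we may attach $\psi$ to either $u$ or $v$. Each term in the last integral has only one derivative falling on $u$ or $v$, which leaves a spare factor $\varepsilon$. ∎

**Lemma 6.** *Given $p$ and $\omega$, there is $c>0$ with the following property. Suppose that $\operatorname{Re}z\le\omega$, $z\notin\sigma(M_p)$ and*
$$r+\|\rho_rR_p(z)\|\le c.\tag{12}$$
*Then every $u\in D(P)$ satisfies*
$$\|\chi u\|\le C_r\big(1+\|R_p(z)\|\big)\big(\|(P-z)u\|+\varepsilon\|u\|\big).$$

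*Proof.* Put $f=(P-z)u$ and $F=\|f\|+\varepsilon\|u\|$. For $g\in L^2(X)$, let $v=R_p(z)g$. Then
$$\int_X\chi ug=\int_X\chi fv-E(u,v).$$
By (8) and (10),
$$N_\psi(u)\le C\|\psi u\|+C_rF,\qquad\varepsilon N_1(u)\le CF,\qquad N_1(v)\le C(\|v\|+\|g\|).$$
Hence (11) gives
$$\Big|\int_X\chi ug\Big|\le\big(C_0\|\psi u\|+C_rF\big)\big(\|R_p(z)g\|+\|g\|\big),\tag{13}$$
where $\|\psi u\|$ is computed in $X$ and $C_0$ depends only on $p$ and $\omega$. Set $c=1/(2C_0)$.

First take $g=\rho_r\psi\bar u$. The left side of (13) is $\|\psi u\|^2$. By (12), the last factor is at most $c\|\psi u\|$. It follows that $\|\psi u\|\le C_rF$.

Now insert this bound in (13) and take $g=\chi\bar u$. ∎

## 5. Proof of the theorem

### Parts (a) and (b)

Write $\zeta=\varepsilon z$, and note that $h=\varepsilon^{3/2}$. For (a), let $z$ range over $\operatorname{Re}z\le\omega$, and put $Q=1$. For (b), let $z$ range over $Z_\varepsilon$, and put $\omega=\Lambda+1$ and $Q=\varepsilon^{-1/2}$.

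For each $p\in\overline\Omega$ and small $\varepsilon$, Lemma 4 gives, uniformly in $z$,
$$\|R_p(z)\|\le C_pQ,\qquad\|\rho_rR_p(z)\|\le C_p(r^{1/3}+\varepsilon^{1/2}).$$
(In case (b), at a point $p\notin S$, use Lemma 4(i) with any number strictly between $\Lambda$ and $\ell(p)$.) We can therefore fix $r=r_p$, independent of $\varepsilon$, such that (12) holds for all small $\varepsilon$.

Finitely many of the open sets $\Phi_p(B_{r_p/2})$ cover $\overline\Omega$. Summing Lemma 6 over them gives
$$\|u\|\le CQ\big(\|(P-z)u\|+\varepsilon\|u\|\big),\qquad u\in D(P).$$
Since $\varepsilon Q\to0$, the last term can be absorbed. As $P$ has compact resolvent, $P-z$ is invertible, and
$$\|(P-z)^{-1}\|\le CQ.$$
Since $A_h-\zeta=\varepsilon(P-z)$, this proves (a) and (b).

### Part (c)

Let $(p,\lambda,\mu)$ be admissible, and put
$$z_0=iV(p)/\varepsilon+\lambda+\varepsilon^{1/2}\mu.$$

We first separate $z_0$ from the other points of $\varepsilon^{-1}\Sigma_h$. Consider the point given by an admissible triple $(p',\lambda',\mu')$. If $\operatorname{Re}\mu'\ge\operatorname{Re}\mu+2$, its distance from $z_0$ is at least $2\varepsilon^{1/2}$. Only finitely many triples remain. For each of them, the distance equals $\varepsilon^{1/2}|\mu-\mu'|$ if $(V(p'),\lambda')=(V(p),\lambda)$. Otherwise it is bounded away from zero as $\varepsilon\to0$.

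So for every sufficiently small fixed $\delta>0$ and all small $\varepsilon$, the circle $|z-z_0|=\delta\varepsilon^{1/2}$ lies in $Z_\varepsilon$, with $K=\operatorname{Re}\mu+1$.

Suppose that, along a sequence $\varepsilon\to0$, the operator $P$ has no eigenvalue inside this circle. Then (b) and Cauchy's formula give
$$\|(P-z_0)^{-1}\|\le C\varepsilon^{-1/2}.\tag{14}$$

Choose nonzero $\phi$ and $g$ with $L_p\phi=\lambda\phi$ and $Hg=\mu g$, where $g$ is in the Schwartz class. The function
$$v(x)=c_\varepsilon\,g(\varepsilon^{-3/4}x')\,\phi(x_n/\varepsilon),\qquad\|v\|=1,$$
satisfies $M_pv=z_0v$. Fix $r$, $\chi$ and $\psi$ at $p$ as in §4.2. In the variables $s=\varepsilon^{-3/4}x'$ and $\tau=x_n/\varepsilon$ we have $\psi\le\varepsilon^{3/4}(|s|+|\tau|)$. Since $g$, $\phi$ and their first derivatives decay rapidly, rescaling gives
$$\|\chi v\|\to1,\qquad N_1(v)=O(1),\qquad N_\psi(v)=O(\varepsilon^{3/4}).$$

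Regard $\chi\bar v$ as a function on $\Omega$, and let $u=(P-z_0)^{-1}(\chi\bar v)$. By (14) and (8), $N_1(u)=O(\varepsilon^{-1/2})$. The definition of $E$ and inequality (11) now give
$$\|\chi v\|^2=E(u,v)=O\big(\varepsilon^{-1/2}(\varepsilon^{3/4}+\varepsilon)\big)\longrightarrow0,$$
a contradiction.

Hence, for all small $\varepsilon$, the operator $P$ has an eigenvalue within $\delta\varepsilon^{1/2}$ of $z_0$. As $\delta$ is arbitrarily small, this proves (c).

### The margin

The least real part of a point of $\Sigma_h$ is $\Lambda h^{2/3}+\mu_*h$, where
$$\mu_*=\min_{p\in S}\sum_j\sqrt{|\alpha_j(p)|/2}.$$
Part (b), with $K>\mu_*$, shows that for every $\delta>0$ and small $h$,
$$\inf\operatorname{Re}\sigma(A_h)\ge\Lambda h^{2/3}+(\mu_*-\delta)h.$$
Part (c) provides an eigenvalue with real part $\Lambda h^{2/3}+\mu_*h+o(h)$. This proves (1). In particular,
$$\lim_{h\to0}h^{-2/3}\inf\operatorname{Re}\sigma(A_h)=\Lambda.\qquad∎$$
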